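\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\seq}{\subseteq}
\newcommand{\e}{\varepsilon}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\fim}{\textit{fim}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
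\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generic stability and the almost sure order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an invariant global Keisler measure in a discrete or continuous theory. We prove that either $\mu$ is a frequency interpretation measure (\fim), or there is a set of positive measure from which almost every Morley sequence witnesses the order property for one fixed formula. Moreover, $\mu$ is \fim\ exactly when, for each formula, the probability that a Morley sequence of length $n$ witnesses the order property decays faster than any exponential. This threshold is sharp. We deduce that the characterization of \fim\ measures due to Conant, Gannon, and Hanson holds without Borel-definability, and we answer both of the questions left open in their paper: randomly generically stable measures are \fim, and \fim\ is characterized by an order property with constant parameters.
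\end{abstract}

\maketitle

\section{Introduction}

An invariant type is generically stable, in the sense of Pillay and Tanovi\'c \cite{PiTa}, if and only if none of its Morley sequences witnesses the order property. The counterpart for Keisler measures is the notion of a \emph{frequency interpretation measure} (\fim) of Hrushovski, Pillay, and Simon \cite{HPS}, which agrees with generic stability on types \cite{CoGa}. Continuing their work in \cite{CGH2}, Conant, Gannon, and Hanson \cite[Theorem 1.1]{CGH3} recently proved that three properties of a Borel-definable measure $\mu$ are equivalent: $\mu$ is \fim; $\mu$ is definable and its canonical extension $r_\mu$ to the randomization is generically stable; and $\mu$ is self-averaging. They also characterized \fim\ by an inequality between expectations that resembles the order property and involves random parameters \cite[Theorem 6.1]{CGH3}. In this paper we characterize \fim\ by the order property itself, for all invariant measures.

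Throughout, $T$ is a complete $\cL$-theory in discrete or continuous logic, $\cU$ is a monster model, and $M\prec\cU$ is small. Formulas take values in $[0,1]$, and in $\{0,1\}$ if $T$ is discrete. Given an $\cL$-formula $\varphi(x,y)$ and $0\leq r<s\leq 1$, call a tuple $(a_0,\ldots,a_{n-1})$ \textbf{ordered} if there are $b_0,\ldots,b_n$ such that
\begin{equation}\label{eq:ladder}
\varphi(a_i,b_j)\leq r\ \text{ if } i<j,\qquad \varphi(a_i,b_j)\geq s\ \text{ if } i\geq j.
\end{equation}
Let $O_n=O_n^{\varphi,r,s}$ be the closed set of types of ordered $n$-tuples. For discrete $T$, this is the set defined by $\exists y_0\ldots y_n\bigwedge_{i,j}(\varphi(x_i,y_j)\leftrightarrow i\geq j)$.

Let $\bfx=(x_i)_{i<\omega}$. Every invariant measure $\mu\in\kM_x(\cU)$ has at least one \emph{Morley power} $\pi\in\kM_{\bfx}(\cU)$ (Definition \ref{def:power}), which we regard as the law of a random Morley sequence. If $\mu$ is Borel-definable, or is a type, then its only Morley power is the usual $\mu^{(\omega)}$. For a Borel set $E\seq S_x(N)$, where $N\succeq M$ is small, let $E^n$ be the event that $x_0,\ldots,x_{n-1}$ all have their types in $E$.

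\begin{definition}
The set $E$ is \textbf{almost surely ordered} (for $\mu$) if $\mu(E)>0$ and there are $\varphi$ and $r<s$ such that $\pi(E^n\setminus O_n^{\varphi,r,s})=0$ for all $n$ and all Morley powers $\pi$ of $\mu$.
\end{definition}

As in \cite{CGH3}, $M^\Omega\preceq\cU^\Omega\preceq\cC$ are models of the randomization $T^R$, with $\cC$ a monster model. Our first main result is the following.

\begin{theorem}\label{thm:main}
Suppose $\mu\in\kM_x(\cU)$ is invariant over $M$, and let $\pi$ be any Morley power of $\mu$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $\mu$ is \fim\ over $M$.
\item Some type in $S^R_x(\cC)$ extending $\mu$ is generically stable over $M^\Omega$.
\item Every $\lambda\in\kM_{\bfx}(\cU)$ with $\lambda|_M=\pi|_M$ satisfies $\lim_{i\to\infty}\lambda|_{x_i}=\mu$.
\item There are no $\cL$-formula $\varphi(x,y)$, measure $\lambda\in\kM_{\bfx}(\cU)$ with $\lambda|_M=\pi|_M$, sequence $(b_j)_{j<\omega}$ in $\cU^y$, and reals $r<s$ such that $\lambda(\varphi(x_i,b_j))\leq r$ for $i\leq j$ and $\lambda(\varphi(x_i,b_j))\geq s$ for $i>j$.
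\item For all $\varphi$ and $r<s$, we have $\lim_{n\to\infty}\pi(O_n^{\varphi,r,s})^{1/n}=0$.
\item No set is almost surely ordered for $\mu$.
\end{enumerate}
\end{theorem}

Condition $(iii)$ is self-averaging. So the equivalence of $(i)$--$(iii)$ strengthens \cite[Theorem 1.1]{CGH3} in two ways: Borel-definability is removed, and $r_\mu$ is replaced by an arbitrary extension. Measures satisfying $(ii)$ were introduced by Khanaki \cite{Khanaki}, who called them \emph{randomly generically stable}. The implication $(ii)\Rightarrow(i)$ answers \cite[Question 3.9]{Khanaki}, which is also \cite[Question 6.5]{CGH3}. The implication $(iv)\Rightarrow(i)$ answers \cite[Question 6.3]{CGH3}, first raised in \cite{CGH2}. It is reported in \cite[Subsection 6.3]{CGH3} that an AI model proposed positive answers to these two questions. Those arguments were neither fully checked nor included there, and we have not seen them.

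The central implication is $(vi)\Rightarrow(i)$, and the other implications toward $(i)$ are derived from its proof. For a type, $(v)$ and $(vi)$ both reduce to the characterization of generic stability with which we began. Gannon and Hanson \cite{GH} proved that a \fim\ measure in a discrete theory satisfies $\mu^{(n)}(O_n)\to 0$. Condition $(v)$ gives the exact rate at which this acquires a converse: no exponential rate implies \fim, and \fim\ implies no prescribed superexponential rate (Proposition \ref{prop:sharp}).

Condition $(vi)$ is modeled on Talagrand's theorem \cite{Tal87,Tal96} that a class of sets fails to be Glivenko--Cantelli precisely when it shatters almost all tuples from some set of positive measure. Khanaki \cite{KhDep} brought Talagrand's notion of stability into model theory through \emph{dependent} measures. Shattering alone cannot detect \fim, since it plays no role in NIP theories. In addition, a Morley power need not be a product measure, so Talagrand's theorem does not apply to it directly.

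Our second main result separates an invariant measure into a generically stable part and an unstable part.

\begin{theorem}\label{thm:decomp}
Suppose $\mu\in\kM_x(\cU)$ is invariant over $M$. There is a countable (possibly empty) union $Z$ of almost surely ordered sets such that either $\mu(Z)=1$, or $\mu$ conditioned on the complement of $Z$ is \fim\ over $M$. The set $Z$ is unique up to $\mu$-null sets. The restriction of $\mu$ to the complement of $Z$ is the largest measure below $\mu$ that is a scalar multiple of a measure \fim\ over $M$.
\end{theorem}

\subsection*{Outline of the paper}
Section \ref{sec:powers} defines Morley powers, and Section \ref{sec:hered} proves a lemma on product measures. Section \ref{sec:dich} contains the main argument, which gives a strong form of $(vi)\Rightarrow(i)$. We treat conditions $(iii)$ and $(iv)$ in Section \ref{sec:const}, and condition $(ii)$ in Section \ref{sec:rgs}. The main theorems are assembled in Section \ref{sec:proofs}. The only implication of Theorem \ref{thm:main} that we quote from earlier work is $(i)\Rightarrow(ii)$. Section \ref{sec:more} discusses sharpness and shattering.

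\section{Morley powers of invariant measures}\label{sec:powers}

We regard Keisler measures as regular Borel probability measures on type spaces. A \emph{predicate over $N$} is a continuous real-valued function on a type space over $N$, and we write $\nu(\theta)$ for $\int\theta\,d\nu$. Borel sets and functions on a type space are identified with their pullbacks to type spaces with more variables or parameters. We write $A\seq_\nu B$ if $\nu(A\setminus B)=0$, and we identify $n$ with $\{0,\ldots,n-1\}$. Two consequences of regularity will be used often. First, the indicator of a Borel subset of $S_x(N)$ can be approximated in $L^1$ by $\cL_N$-formulas. Second,
\begin{equation}\label{eq:tau}
\nu\Big(B\cap\bigcap_\alpha C_\alpha\Big)=\inf_\alpha\nu(B\cap C_\alpha)
\end{equation}
whenever $B$ is Borel and $(C_\alpha)$ is a downward directed family of closed sets.

For a bounded function $F$, the upper integral $\int^*F\,d\nu$ is the infimum of $\int G\,d\nu$ over bounded Borel $G\geq F$. The next lemma is a standard use of the Hahn--Banach theorem.

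\begin{lemma}\label{lem:HB}
Let $f\colon X\to Y$ be a continuous map of compact Hausdorff spaces, and let $\nu$ be a regular probability measure on $Y$. For each $q\in Y$, let $\kappa_q$ be a regular probability measure on $f^{-1}(q)$. Then there is a regular probability measure $\lambda$ on $X$ such that $f_*\lambda=\nu$ and $\lambda(\theta)\leq\int^*\kappa_q(\theta)\,d\nu(q)$ for all continuous $\theta$.
\end{lemma}
\begin{proof}
The right side is sublinear in $\theta$, so it dominates a linear functional $\lambda$. If $\theta\leq 0$ then $\lambda(\theta)\leq 0$, so $\lambda$ is positive. Taking $\theta=\pm g\circ f$ shows that $\lambda(g\circ f)=\nu(g)$ for continuous $g$.
\end{proof}

For the rest of this section, $\mu\in\kM_x(\cU)$ is $M$-invariant. Given a predicate $\theta(x,z)$ over $\cU$ and $q\in S_z(\cU)$, let $F^\theta_\mu(q)=\mu(\theta(x,c))$, where $c$ realizes $q$ over a small model containing $M$ and the parameters of $\theta$. The map $\theta\mapsto F^\theta_\mu(q)$ is a probability measure on the fiber of $S_{xz}(\cU)$ over $q$. For $\pi\in\kM_{\bfx}(\cU)$, let $\pi_n=\pi|_{x_{<n}}$.

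\begin{definition}\label{def:power}
A measure $\pi\in\kM_{\bfx}(\cU)$ is a \textbf{Morley power} of $\mu$ if, for every $n$ and every predicate $\theta(x_n;x_{<n})$ over $\cU$,
\[
\pi(\theta)\leq\int^*F^\theta_\mu\,d\pi_n.
\]
\end{definition}

Morley powers exist, by Lemma \ref{lem:HB} and induction on $n$. If $F^\theta_\mu$ is $\pi_n$-measurable, then applying the definition to $\pm\theta$ gives $\pi(\theta)=\int F^\theta_\mu\,d\pi_n$. Hence $\pi=\mu^{(\omega)}$ when $\mu$ is Borel-definable or a type.

\begin{remark}
Our convention is $\mu^{(n+1)}=\mu(x_n)\otimes\mu^{(n)}(x_{<n})$. Some sources list the variables in the opposite order. This does not affect the two questions from \cite{CGH3}. Condition $(ii)$ does not mention $\pi$. By compactness, the failure of $(iv)$ is a statement about finite patterns, and these can be reversed at the cost of replacing $\varphi$ with $1-\varphi$.
\end{remark}

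Given $B\seq S_{x_{<n}}(N)$ and $E\seq S_x(N)$, we write $B\times E$ for the set of types whose restrictions to $x_{<n}$ and $x_n$ lie in $B$ and $E$, respectively.

\begin{lemma}\label{lem:fubini}
Let $\pi$ be a Morley power of $\mu$, let $N\succeq M$ be small, and let $B\seq S_{x_{<n}}(N)$ and $E\seq S_x(N)$ be Borel.
\begin{enumerate}[$(a)$]
\item For every predicate $\theta(x_n;x_{<n})$ over $N$,
\[
\int_{B\times E}\theta\,d\pi\leq\int^*\one_B(\abar)\Big(\int_E\theta(x;\abar)\,d\mu\Big)\,d\pi_n(\abar).
\]
\item $\pi(B\times E)=\pi(B)\mu(E)$. Thus, under $\pi$, the types $\tp(x_i/N)$ are independent with law $\mu|_N$.
\item Let $C\seq S_{x_{\leq n}}(N)$ be closed. Suppose that for every $\abar$ with type in $B$, and for $\mu$-almost every global type $p$ in $E$, a realization $a$ of $p|_{N\abar}$ satisfies $\tp(\abar a/N)\in C$. Then $B\times E\seq_\pi C$.
\end{enumerate}
\end{lemma}
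\begin{proof}
$(a)$ By invariance, the inner integral depends only on $\tp(\abar/N)$. Predicates in $x_n$ alone show that $\pi|_{x_n}=\mu$. We may assume $|\theta|\leq 1$. Choose $\cL_N$-formulas $f(x_{<n})$ and $g(x_n)$ within $\e$ of $\one_B$ and $\one_E$ in $L^1(\pi)$. Then $\int_{B\times E}\theta\,d\pi\leq\pi(fg\theta)+2\e$, while
\[
F_\mu^{fg\theta}(\abar)\leq\one_B(\abar)\int_E\theta(x;\abar)\,d\mu+|f-\one_B|(\abar)+\e.
\]
So the inequality holds up to $4\e$.

$(b)$ Take $\theta=\pm1$ in $(a)$.

$(c)$ By $(a)$, $\int_{B\times E}\theta\,d\pi=0$ for every predicate $\theta\geq 0$ over $N$ that vanishes on $C$. Now use Urysohn's lemma and inner regularity.
\end{proof}

\begin{lemma}\label{lem:definable}
Let $\nu\in\kM_x(\cU)$ be definable over $M$.
\begin{enumerate}[$(a)$]
\item Under $\nu^{(\omega)}$, every increasing $n$-tuple of variables has law $\nu^{(n)}$. If $I,J\seq\omega$ are finite and disjoint, then events in $x_I$ are independent of events in $x_J$.
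\item If $\nu\leq K\mu$ for a constant $K$, and $\pi$ is a Morley power of $\mu$, then $\nu^{(n)}\leq K^n\pi_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ It suffices to consider predicates. If the largest index $n$ in $I\cup J$ lies in $I$, then $\nu^{(\omega)}(f(x_I)g(x_J))=\nu^{(\omega)}(F^f_\nu(x_{I\setminus\{n\}})g(x_J))$, and $F^f_\nu$ is again a predicate. Both statements follow by induction.

$(b)$ For a predicate $\theta\geq 0$, the predicate $F^\theta_\nu/K$ lies below $F^\theta_\mu$. Applying Definition \ref{def:power} to $-\theta$ gives $\pi_{n+1}(\theta)\geq\pi_n(F^\theta_\nu)/K$. Now induct on $n$.
\end{proof}

Finally, we recall the definition of \fim\ in a form that is equivalent to the usual one by Markov's inequality (cf.\ \cite[Proposition 3.2$(a)$]{CGH3}). The measure $\mu$ is \textbf{\fim\ over $M$} if it is definable over $M$ and, for every $\cL$-formula $\varphi(x,y)$,
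\[
\Delta_n(\varphi):=\int\sup_y\Big|\frac1n\sum_{i<n}\varphi(x_i,y)-F^\varphi_\mu(y)\Big|\,d\mu^{(n)}\longrightarrow 0.
\]

\section{Hereditary events in product spaces}\label{sec:hered}

In this section, $(X,\Sigma,m)$ is a probability space. For an increasing map $\iota\colon k\to n$, we write $x_\iota$ for the corresponding subsequence of $x\in X^n$. A sequence of sets $A_n\in\Sigma^{\otimes n}$ is \emph{hereditary} if, for each such $\iota$, almost every $x\in A_n$ satisfies $x_\iota\in A_k$. For the property of being shattered, the existence of the set $E$ below is closely related to Talagrand's theorem.

\begin{lemma}\label{lem:hered}
Let $(A_n)_{n\geq1}$ be hereditary, and let $c=\inf_n m^n(A_n)^{1/n}$. Then $m^n(A_n)^{1/n}\to c$, and there is $E\in\Sigma$ such that $m(E)=c$ and $m^n(E^n\setminus A_n)=0$ for all $n$.
\end{lemma}
\begin{proof}
Let $p_n=m^n(A_n)$ and $p_0=1$. Heredity gives $p_{k+l}\leq p_kp_l$, so $p_n^{1/n}\to c$ by Fekete's lemma. We may assume $c>0$. Since the sets $A_n$ involve only countably many members of $\Sigma$, we may also assume that $X=2^\omega$ with its Borel $\sigma$-algebra.

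Let $\mathcal{K}$ be the set of probability measures on $X^\omega$ under which, for all $k$ and all increasing $\iota\colon k\to\omega$, the law of $x_\iota$ is at most $c^{-k}\one_{A_k}m^k$. These inequalities can be tested on clopen sets, so $\mathcal K$ is compact.

\medskip
\noindent\textit{Claim.} $\mathcal K$ is nonempty.

\noindent\textit{Proof.} Fix $0<d<c$. Since $p_nd^{-n}\to\infty$, there are arbitrarily large $n$ such that $p_nd^{-n}\geq p_ld^{-l}$ for all $l\leq n$. Fix such an $n$, an increasing $\iota\colon k\to n$, and a Borel set $B\seq X^k$. For almost every $x\in A_n$, the subsequence $x_\iota$ is in $A_k$ and the complementary subsequence is in $A_{n-k}$. Therefore
\[
m^n(x_\iota\in B\mid A_n)\leq m^k(B\cap A_k)\,\frac{p_{n-k}}{p_n}\leq d^{-k}m^k(B\cap A_k).
\]
Extend $m^n(\,\cdot\mid A_n)$ arbitrarily to $X^\omega$, and take a weak limit as $d\to c$ and $n\to\infty$. \hfill$\dashv_{\text{claim}}$
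\medskip

The set $\mathcal K$ is closed under passing to subsequences of the coordinates. By Ramsey's theorem and compactness, it contains a measure $\rho$ under which the law of $x_\iota$ depends only on $k$. Ryll-Nardzewski's form of de Finetti's theorem \cite{RN} (see also \cite[Theorem 1.1]{Kal}) says that any such measure is a mixture $\rho=\int\nu^\omega\,dP(\nu)$ of powers of probability measures $\nu$ on $X$.

For clopen $B\seq X$, we have $\int\nu(B)^k\,dP\leq(m(B)/c)^k$ for all $k$. Hence $\nu(B)\leq m(B)/c$ almost surely. Also $\nu^k(A_k)=1$ almost surely. Choose $\nu$ satisfying all of these countably many conditions. Then $\nu\leq m/c$. Let $E$ be the set on which $d\nu/dm$ is positive, so that $m(E)\geq c$. On $E^k$, the measure $m^k$ is absolutely continuous with respect to $\nu^k$, and so $m^k(E^k\setminus A_k)=0$. In particular $m(E)^k\leq p_k$ for all $k$, which gives $m(E)=c$.
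\end{proof}

\section{From failure of \emph{fim} to the almost sure order property}\label{sec:dich}

In this section, $\mu\in\kM_x(\cU)$ is $M$-invariant. For later use, we will construct almost surely ordered sets for which the parameters $b_j$ in \eqref{eq:ladder} realize one fixed type.

Let $\bfy=(y_j)_{j<\omega}$. Suppose we are given $\varphi(x,y)$, $r<s$, a small $N\succeq M$, and $Q\in S_{\bfy}(N)$. For finite $I\seq\omega$ and $k\leq\omega$, let $C_k(I)$ be the set of types $\tp(\bfa/N)\in S_{\bfx}(N)$ such that some $\bfb\models Q$ satisfies \eqref{eq:ladder} for all $i\in I$ and $j<k$. These sets are closed and depend only on $x_I$. By compactness, $C_\omega(I)=\bigcap_{k<\omega}C_k(I)$. Let $E^I$ be the event that $\tp(x_i/N)\in E$ for all $i\in I$.

\begin{definition}
A \textbf{witness} for $\mu$ consists of $\varphi,r,s,N,Q$ as above and a Borel set $E\seq S_x(N)$ with $\mu(E)>0$, such that:
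\begin{enumerate}[$(1)$]
\item all $y_j$ have the same type over $N$ in $Q$, and
\item $E^I\seq_\pi C_\omega(I)$ for every finite $I\seq\omega$ and every Morley power $\pi$ of $\mu$.
\end{enumerate}
\end{definition}

The set $E$ in a witness is almost surely ordered, since $C_\omega(n)\seq O_n$.

We say that $\mu$ is \textbf{$L^1$-definable over $M$} if, for every $\cL$-formula $\varphi(x,y)$, the class $[b]$ of $\varphi(x,b)$ in $L^1(\mu)$ depends only on $\tp(b/M)$, and the resulting map $S_y(M)\to L^1(\mu)$ is continuous. This implies that $\mu$ is definable over $M$.

\begin{theorem}\label{thm:dich}
If $\mu$ has no witness, then $\mu$ is $L^1$-definable over $M$ and \fim\ over $M$.
\end{theorem}

We prove the two conclusions in turn. Both proofs use the following elementary inequality. For $m\geq1$, let $\Gamma_m=\{(\frac km,\frac{k+1}m):0\leq k<m\}$. Then, for $u,v\in[0,1]$,
\begin{equation}\label{eq:grid}
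v-u\leq\frac2m+\sum_{(r,s)\in\Gamma_m}\one[u\leq r\text{ and }v\geq s].
\end{equation}

\subsection{Witnesses from coheirs}
Fix $\varphi(x,y)$, a small $N\succeq M$, and an ultrafilter $\cD$ on $N^y$. Let $Q$ be the type over $N$ of a Morley sequence in the global coheir $\lim_{c\to\cD}\tp(c/\cU)$. For $r<s$, let $\ell_r$ and $u_s$ be nonnegative Borel functions on $S_x(N)$ representing the weak limits
\[
\ell_r=\lim_{c\to\cD}\one[\varphi(x,c)\leq r],\qquad u_s=\lim_{c\to\cD}\one[\varphi(x,c)\geq s]
\]
in $L^2(\mu|_N)$.

\begin{lemma}\label{lem:coheir}
Let $E\seq\{\ell_r>0\}$ be Borel, let $I\seq\omega$ be finite, and let $k<\omega$. Assume that $I\seq k$ or that $E\seq\{u_s>0\}$. Then $E^I\cap C_k(I)\seq_\pi C_{k+1}(I)$ for every Morley power $\pi$ of $\mu$.
\end{lemma}
\begin{proof}
For a closed neighborhood $W$ of $Q|_{y_{\leq k}}$, define the closed set $C^W$ in the same way as $C_{k+1}(I)$, but require only that $\tp(b_{\leq k}/N)\in W$. By compactness, $C_{k+1}(I)=\bigcap_WC^W$. So by \eqref{eq:tau}, it suffices to show that $Z=(E^I\cap C_k(I))\setminus C^W$ is null for each $W$.

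For $c\in N^y$, let $R_c$ be the event that $\varphi(x_i,c)\leq r$ for all $i\in I$ with $i<k$, and $\varphi(x_i,c)\geq s$ for all $i\in I$ with $i\geq k$. If $\bbar\models Q|_{y_{<k}}$, then $\tp(\bbar c/N)$ does not depend on the choice of $\bbar$, and it converges to $Q|_{y_{\leq k}}$ along $\cD$. Hence $C_k(I)\cap R_c\seq C^W$ for $\cD$-almost all $c$. For these $c$, the sets $Z$ and $R_c$ are disjoint.

On the other hand, $\one_{R_c}$ converges weakly in $L^2(\pi)$ to
\[
h=\prod_{i\in I,\ i<k}\ell_r(x_i)\prod_{i\in I,\ i\geq k}u_s(x_i).
\]
Indeed, all of these functions lie in the closed span of the products $\prod_{i\in I}f_i(x_i)$ with $f_i\in L^2(\mu|_N)$, and convergence against such products follows from Lemma \ref{lem:fubini}$(b)$. Thus $\int_Zh\,d\pi=0$. Since $h>0$ on $Z$, the set $Z$ is null.
\end{proof}

\begin{proposition}\label{prop:L1}
If $\mu$ has no witness, then $\mu$ is $L^1$-definable over $M$.
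\end{proposition}
\begin{proof}
Fix $\varphi(x,y)$. Norms are taken in $L^1(\mu)$.

\medskip
\noindent\textit{Claim 1.} The set $\{[b]:b\in\cU^y\}$ is totally bounded.

\noindent\textit{Proof.} Otherwise, for some $\e>0$, there is an infinite sequence of parameters whose classes are at pairwise distance at least $\e$. Let $N\succeq M$ contain this sequence, and let $\cD$ be a nonprincipal ultrafilter concentrating on it. Fix $m$ with $2/m<\e$. Applying \eqref{eq:grid} in both directions gives
\[
\e\leq\lim_{c\to\cD}\lim_{c'\to\cD}\|[c]-[c']\|\leq\frac2m+2\sum_{(r,s)\in\Gamma_m}\int\ell_ru_s\,d\mu.
\]
So $E=\{\ell_r>0\}\cap\{u_s>0\}$ has positive measure for some $r<s$. Since $C_0(I)$ is the whole space, Lemma \ref{lem:coheir} gives $E^I\seq_\pi C_k(I)$ for all $k$, $I$, and $\pi$. Thus we have a witness, which is a contradiction. \hfill$\dashv_{\text{claim}}$

\medskip
\noindent\textit{Claim 2.} If $b\equiv_Mb'$ then $[b]=[b']$.

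\noindent\textit{Proof.} By invariance, any two terms of an infinite $M$-indiscernible sequence have classes at the same distance. By Claim 1, this distance is $0$. Since $M$ is a model, there is $b''$ such that each of the pairs $(b,b'')$ and $(b',b'')$ begins such a sequence. \hfill$\dashv_{\text{claim}}$
\medskip

Now suppose that the induced map $S_y(M)\to L^1(\mu)$ is discontinuous at $q$. Let $N\succeq M$ be small and realize all types in $S_y(M)$, and let $b\in N^y$ realize $q$. There are $\e>0$ and an ultrafilter $\cD$ on $N^y$ such that $\lim_{c\to\cD}\tp(c/M)=q$ and $\|[c]-[b]\|\geq\e$ for $\cD$-almost all $c$. By \eqref{eq:grid}, after possibly replacing $\varphi$ with $1-\varphi$, there are $r<s$ such that
\[
E=\{\ell_r>0\}\cap\{\varphi(x,b)\geq s\}
\]
has positive measure. By Claim 2,
\begin{equation}\label{eq:high}
\text{for every $b'\models q$, we have $\varphi(x,b')\geq s$ $\mu$-almost everywhere on $E$.}
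\end{equation}

Fix a Morley power $\pi$. We show by induction on $k$ that $E^I\seq_\pi C_k(I)$ for all $I\seq k$. The case $k=0$ is trivial. Given $I\seq k+1$, let $J=I\setminus\{k\}$. The induction hypothesis and Lemma \ref{lem:coheir} give $E^J\seq_\pi C_{k+1}(J)$, which suffices if $k\notin I$. Suppose $k\in I$. If $b_0,\ldots,b_k$ show that a tuple $a_{<k}$ lies in $C_{k+1}(J)$, then each $b_j$ realizes $q$. So by \eqref{eq:high}, almost every $x\in E$ satisfies $\varphi(x,b_j)\geq s$ for all $j\leq k$. By Lemma \ref{lem:fubini}$(c)$, we get $C_{k+1}(J)\times E\seq_\pi C_{k+1}(I)$. This completes the induction. Letting $k\to\infty$ for each fixed $I$, we again obtain a witness.
\end{proof}

\subsection{Witnesses from hereditary events}
We next observe that $L^1$-definability makes the Morley powers into product measures, up to null sets. The argument is similar to the approximation by rectangles in \cite{ChSt}. For related finiteness statements about packing numbers, see \cite{CGH2}.

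\begin{lemma}\label{lem:product}
Suppose $\mu$ is $L^1$-definable over $M$, and let $\pi=\mu^{(\omega)}$. Let $A_n\seq S_{x_{<n}}(M)$ be Borel sets such that every $k$-term subsequence of a tuple in $A_n$ lies in $A_k$. Then $\pi(A_n)^{1/n}$ converges to its infimum $c$, and there is a Borel set $E\seq S_x(M)$ such that $\mu(E)=c$ and $E^n\seq_\pi A_n$ for all $n$.
\end{lemma}
\begin{proof}
Let $\Sigma_n$ be the $\sigma$-algebra generated by the maps $\tp(x_i/M)$ for $i<n$. We claim that every Borel subset of $S_{x_{<n}}(M)$ agrees with a member of $\Sigma_n$ up to a $\pi$-null set.

Assume this for $n$, write $z=x_{<n}$, and fix an $\cL_M$-formula $\theta(x_n,z)$ and $\e>0$. Realized types are dense in $S_z(M)$. So by $L^1$-definability, there are a finite open cover $(V_k)$ of $S_z(M)$ and $c_k\in M^z$ such that $\mu(|\theta(x,a)-\theta(x,c_k)|)<\e$ whenever $\tp(a/M)\in V_k$. Let $(f_k)$ be a partition of unity subordinate to this cover. Integrating first in $x_n$ gives
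\[
\pi\Big(\Big|\theta(x_n,z)-\sum_kf_k(z)\theta(x_n,c_k)\Big|\Big)\leq\e.
\]
By induction, the sum is $\Sigma_{n+1}$-measurable up to a null set. Hence so is $\theta$, and the claim follows.

On $\Sigma_n$, the measure $\pi$ is the product measure $(\mu|_M)^n$. By Lemma \ref{lem:definable}$(a)$, the members of $\Sigma_n$ corresponding to the sets $A_n$ form a hereditary sequence. Now apply Lemma \ref{lem:hered}.
\end{proof}

The next lemma builds a witness from a one-sided condition. Its last step uses the independence of disjoint subsequences, as in the proofs of zero-one laws (cf.\ \cite{GH}).

\begin{lemma}\label{lem:onesided}
Suppose $\mu$ is definable over $M$, and let $\pi=\mu^{(\omega)}$. Fix $\varphi$, $r<s$, $q\in S_y(M)$, and a Borel set $E\seq S_x(M)$ with $\mu(E)>0$. Assume that \eqref{eq:high} holds and that, for all $n$ and $\pi$-almost all $\abar$ in $E^n$, some $b\models q$ satisfies $\varphi(a_i,b)\leq r$ for all $i<n$. Then $\mu$ has a witness.
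\end{lemma}
\begin{proof}
For $k\leq n$, let $K_{k,n}$ be the closed set of types of tuples $a_{<n}$ such that some $b\models q$ satisfies $\varphi(a_i,b)\leq r$ for $i<k$ and $\varphi(a_i,b)\geq s$ for $k\leq i<n$. By assumption, $E^k\seq_\pi K_{k,k}$. By \eqref{eq:high} and Lemma \ref{lem:fubini}$(c)$, $K_{k,n}\times E\seq_\pi K_{k,n+1}$. Hence $E^n\seq_\pi K_{k,n}$ for all $k\leq n$.

It remains to fix the joint type of the parameters. Given a closed set $P\seq S_{\bfy}(M)$ and a nondecreasing map $t\colon n\to\omega$, let $C^t(P)$ be the closed set of types of tuples $a_{<n}$ for which some $\bfb$ with type in $P$ satisfies
\[
\varphi(a_i,b_j)\leq r\ \text{ if }t(i)<j,\qquad\varphi(a_i,b_j)\geq s\ \text{ if }t(i)\geq j.
\]
Call $P$ \emph{large} if $E^n\seq_\pi C^t(P)$ for all $n$ and $t$. Large sets are nonempty. By the first paragraph, the set $P_0$ asserting that every $y_j$ realizes $q$ is large. By compactness and \eqref{eq:tau}, the intersection of a chain of large sets is large. So there is a minimal large set $P\seq P_0$.

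Suppose that the closed sets $P_1$ and $P_2$ are not large, as shown by $t_1\colon n_1\to\omega$ and $t_2\colon n_2\to\omega$. Merge these into one nondecreasing map $t\colon n_1+n_2\to\omega$, with $t_1$ and $t_2$ occupying complementary sets of indices $I_1$ and $I_2$. By Lemma \ref{lem:definable}$(a)$, with positive probability $x_{I_l}$ lies in $E^{n_l}\setminus C^{t_l}(P_l)$ for both $l=1$ and $l=2$. Any such tuple lies in $E^{n_1+n_2}\setminus C^t(P_1\cup P_2)$. So $P_1\cup P_2$ is not large.

A compact Hausdorff space with at least two points is a union of two proper closed subsets. Therefore $P$ is a singleton $\{Q\}$. Taking $t$ to be the increasing enumeration of $I$, and using Lemma \ref{lem:definable}$(a)$, we get $E^I\seq_\pi C_\omega(I)$ for every finite $I$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:dich}}}]
By Proposition \ref{prop:L1}, $\mu$ is $L^1$-definable over $M$. Let $\pi=\mu^{(\omega)}$. Fix $\varphi(x,y)$ and $m\geq1$, and write $F=F^\varphi_\mu$.

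\medskip
\noindent\textit{Claim.} Every $q\in S_y(M)$ has a closed neighborhood $U$ such that, with $\pi$-probability tending to $1$ as $n\to\infty$,
\[
F(b)-\frac1n\sum_{i<n}\varphi(x_i,b)\leq\frac5m\quad\text{for all $b$ with type in $U$.}
\]

\noindent\textit{Proof.} For $b\models q$, the class $[b]$ is a limit of classes $[c]$ with $c\in M^y$. So it is represented by a Borel function $v\colon S_x(M)\to[0,1]$ that does not depend on $b$, and $\mu(v)=F(q)$. For $(r,s)\in\Gamma_m$ and closed $U\seq S_y(M)$, let $A^{r,s}_k(U)$ be the set of types of tuples $a_{<k}$ such that
\begin{enumerate}[$(1)$]
\item $v(a_i)\geq s$ for all $i<k$, and
\item some $b$ with type in $U$ satisfies $\varphi(a_i,b)\leq r$ for all $i<k$.
\end{enumerate}
Condition $(1)$ is Borel, condition $(2)$ is closed, and both pass to subsequences. So Lemma \ref{lem:product} applies to these sets. If $\inf_k\pi(A_k^{r,s}(\{q\}))^{1/k}$ were positive, it would provide a set $E$ satisfying the hypotheses of Lemma \ref{lem:onesided}, and there would be a witness. Thus this infimum is $0$.

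Let $\delta=1/m^2$, and choose $\eta>0$ with $2\eta^\delta<1$. For each $(r,s)\in\Gamma_m$, there is $k$ such that $\pi(A^{r,s}_k(\{q\}))<\eta^k$. By compactness and \eqref{eq:tau}, the same inequality holds with a closed neighborhood $U$ of $q$ in place of $\{q\}$. Choose one $U$ that works for all of $\Gamma_m$ and on which $|F-F(q)|\leq1/m$. By Lemma \ref{lem:product}, we have $\pi(A_l^{r,s}(U))<\eta^l$ for all sufficiently large $l$.

Let $n$ be large, and let $l=\lceil\delta n\rceil$. The probability that some $l$-term subsequence of $x_{<n}$ lies in $A^{r,s}_l(U)$ for some $(r,s)\in\Gamma_m$ is at most $m2^n\eta^{\delta n}$, which tends to $0$. Outside this event, for each $b$ with type in $U$ and each $(r,s)\in\Gamma_m$, fewer than $\delta n$ indices $i<n$ satisfy both $\varphi(x_i,b)\leq r$ and $v(x_i)\geq s$. So \eqref{eq:grid} gives
\[
\frac1n\sum_{i<n}\big(v(x_i)-\varphi(x_i,b)\big)\leq\frac2m+m\delta=\frac3m.
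\]
By the weak law of large numbers, $\frac1n\sum_{i<n}v(x_i)\geq F(q)-\frac1m$ with probability tending to $1$. The claim follows. \hfill$\dashv_{\text{claim}}$
\medskip

Finitely many of these neighborhoods cover $S_y(M)$. Applying the claim to both $\varphi$ and $1-\varphi$, we obtain $\limsup_n\Delta_n(\varphi)\leq5/m$. Since $m$ was arbitrary, $\mu$ is \fim\ over $M$.
\end{proof}

\section{From a witness to the order property with constant parameters}\label{sec:const}

We first localize a formula to a Borel set. Suppose $\varphi(x,y)$, $r<s$, and a Borel set $E\seq S_x(N)$ with $\mu(E)>0$ are given. Let $\e=(s-r)\mu(E)/4$. Choose an $\cL$-formula $\chi(x,z)$ and $d\in N^z$ such that the function $e(x)=|\chi(x,d)-\one_E(x)|$ satisfies $\mu(e)\leq\e$. Set
\[
\psi(x;y,z)=\varphi(x,y)\chi(x,z).
\]
Then, for all $a$ and $b$,
\begin{equation}\label{eq:local}
|\psi(a;b,d)-\varphi(a,b)\one_E(a)|\leq e(a).
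\end{equation}

\begin{proposition}\label{prop:const}
Suppose $\mu$ is $M$-invariant and has a witness. Then conditions $(iii)$ and $(iv)$ of Theorem \ref{thm:main} fail for every Morley power $\pi$ of $\mu$.
\end{proposition}
\begin{proof}
Let $\varphi,r,s,N,Q,E$ be a witness, and choose $\psi,d,\e$ as above. Fix $\bfb\models Q$ in $\cU$. For $p\in S_{\bfx}(N)$, let $I_p=\{i:p|_{x_i}\in E\}$. Almost every $p$ lies in $C_\omega(I)$ for all finite $I\seq I_p$. Since $Q$ is a complete type, compactness shows that such a $p$ has a global extension $\hat p$ in which \eqref{eq:ladder} holds for $x_i$ and $b_j$ whenever $i\in I_p$ and $j<\omega$. For the remaining $p$, let $\hat p$ be any global extension.

Apply Lemma \ref{lem:HB} to the restriction map $S_{\bfx}(\cU)\to S_{\bfx}(N)$, the measure $\pi|_N$, and the Dirac measures at the types $\hat p$. We obtain $\lambda\in\kM_{\bfx}(\cU)$ with $\lambda|_N=\pi|_N$. By \eqref{eq:local},
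\begin{align*}
\lambda(\psi(x_i;b_j,d))&\leq r':=r\mu(E)+\e&&\text{if }i<j,\\
\lambda(\psi(x_i;b_j,d))&\geq s':=s\mu(E)-\e&&\text{if }i\geq j.
\end{align*}
Since $r'<s'$, the sequence $(b_{j+1}d)_{j<\omega}$ shows that $(iv)$ fails.

For each $j$, let $\lambda_j$ be the image of $\lambda$ under an automorphism over $N$ that sends $b_j$ to $b_0$. Let $\lambda'$ be a cluster point of $(\lambda_j)_{j<\omega}$. Then $\lambda'|_N=\pi|_N$ and, for all $i$,
\[
\lambda'(\psi(x_i;b_0,d))\leq r'<s'\leq\lambda(\psi(x_i;b_0,d)).
\]
So $\lambda|_{x_i}$ and $\lambda'|_{x_i}$ cannot both converge to $\mu$, and $(iii)$ fails.
\end{proof}

\section{From random generic stability to \emph{fim}}\label{sec:rgs}

The almost sure order property is inherited by the pieces of a convex decomposition that charge the ordered set. The following lemma makes this quantitative. For a formula $\psi(x,w)$, let
\[
G^\psi_n(x_{<2n})=\sup_w\Big(\frac1n\sum_{n\leq i<2n}\psi(x_i,w)-\frac1n\sum_{i<n}\psi(x_i,w)\Big).
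\]

\begin{lemma}\label{lem:gap}
Suppose $\mu$ is $M$-invariant and some set is almost surely ordered for $\mu$. Then there are an $\cL$-formula $\psi$ and $\gamma>0$ such that, whenever $\mu=\sum_kt_k\mu_k$ is a finite convex combination of $M$-definable measures,
\[
\sum_kt_k\,\mu_k^{(2n)}(G^\psi_n)\geq\gamma\quad\text{for all }n\geq1.
\]
\end{lemma}
\begin{proof}
Let $E$ be almost surely ordered by $\varphi,r,s$, and choose $\psi,d,e,\e$ as in Section \ref{sec:const}. Fix $k$ with $t_k>0$. Since $\mu_k\leq\mu/t_k$, Lemma \ref{lem:definable}$(b)$ gives $\mu_k^{(l)}(E^l\setminus O_l)=0$ for all $l$. So by Lemma \ref{lem:definable}$(a)$, for $\mu_k^{(2n)}$-almost every tuple, the subsequence of entries lying in $E$ is ordered. In particular, there is $b$ such that these entries satisfy $\varphi(x_i,b)\leq r$ for $i<n$ and $\varphi(x_i,b)\geq s$ for $i\geq n$. By \eqref{eq:local}, almost surely
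\[
G_n^\psi\geq\frac sn\sum_{n\leq i<2n}\one_E(x_i)-\frac rn\sum_{i<n}\one_E(x_i)-\frac1n\sum_{i<2n}e(x_i).
\]
Thus $\mu_k^{(2n)}(G^\psi_n)\geq(s-r)\mu_k(E)-2\mu_k(e)$. The right side is linear in $\mu_k$, so we may take $\gamma=(s-r)\mu(E)-2\e>0$.
\end{proof}

We now recall what we need about randomizations; see \cite{BYKR,BYRV} and \cite[Section 2]{CGH3}. Fix an atomless probability space $(\Omega,\cB,\Pb)$. The set $M_0^\Omega$ of measurable maps $\Omega\to M$ with finite image is dense in $M^\Omega$, and $\tilde b\in\cU^\Omega$ denotes the constant map with value $b$. Events are elements of the auxiliary sort of $T^R$. For a predicate $\theta$ over $M$, the expression $\Eb[\one_B\,\theta(\bar x)]$ is a predicate over $M^\Omega$ in $\bar x$ and the event $B$. On maps with finite image, it is the integral of $\theta$ over $B$. Identities between such predicates may be checked on these maps. For example, $\sup_y\Eb[\theta(\bar x,y)]=\Eb[\sup_y\theta(\bar x,y)]$. A type $p\in S^R_x(\cC)$ \emph{extends} $\mu$ if $\Eb[\varphi(x,\tilde b)]^p=\mu(\varphi(x,b))$ for all $\varphi$ and all $b\in\cU^y$.

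\begin{fact}[{\cite[Fact 3.4]{CGH2}}]\label{fact:gs}
Let $p\in S^R_x(\cC)$ be generically stable over $M^\Omega$, and let $(a_i)_{i<\omega}$ be a Morley sequence in $p$ over $M^\Omega$. Then $p$ is definable over $M^\Omega$. For every formula $\Phi(x,w)$ and $\e>0$, the number of $i$ with $|\Phi(a_i,w)-\Phi(x,w)^p|\geq\e$ is bounded independently of the parameter $w$.
\end{fact}

For the rest of the section, fix $p$ and $(a_i)_{i<\omega}$ as in Fact \ref{fact:gs}, and suppose that $p$ extends $\mu\in\kM_x(\cU)$. We make no other assumption on $\mu$.

By Fact \ref{fact:gs}, long averages of the $a_i$ approximate $p$ uniformly on any formula, and hence on any predicate over $M^\Omega$. Since $p$ is definable and $M^\Omega\preceq\cC$, the $a_i$ can be replaced by elements of $M_0^\Omega$. So for every predicate $\theta(x,z)$ over $M$ and $\e>0$, there are $f_1,\ldots,f_m\in(M_0^\Omega)^x$ such that
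\begin{equation}\label{eq:fam}
\Big|\Eb[\one_B\,\theta(x,g)]^p-\frac1m\sum_{k=1}^m\Eb[\one_B\,\theta(f_k,g)]\Big|\leq\e\quad\text{for all }B\in\cB,\ g\in\cC^z.
\end{equation}
The uniformity in $B$ plays the same role here as the coding of signs in the proof of \cite[Theorem 3.4]{CGH3}.

For $A\in\cB$ of positive probability, define $\mu_A\in\kM_x(\cU)$ by
\[
\mu_A(\varphi(x,b))=\Eb[\one_A\,\varphi(x,\tilde b)]^p/\Pb(A).
\]
By \eqref{eq:fam}, this function of $b$ is a uniform limit of linear combinations of functions $\varphi(a,b)$ with $a\in M^x$. Thus $\mu_A$ is definable over $M$. In particular, so is $\mu=\mu_\Omega$. Below, partitions are finite, have cells of positive probability, and are taken modulo null sets. For any partition $\cA$ of $\Omega$, we have $\mu=\sum_{A\in\cA}\Pb(A)\mu_A$.

\begin{lemma}\label{lem:partition}
Let $\theta(x_{<n})$ be a predicate over $M$, and let $B\in\cB$ have positive probability. Then
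\[
\Eb[\one_B\,\theta]^{p^{(n)}}=\lim_{\cA}\sum_{A\in\cA}\Pb(A)\,\mu_A^{(n)}(\theta),
\]
where the limit is over partitions of $B$, directed by refinement.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $z=x_{<n}$, and fix a predicate $\theta(x_n,z)$ over $M$ and $\e>0$. Choose $f_1,\ldots,f_m$ as in \eqref{eq:fam}, and a partition $\cA_0$ of $B$ on whose cells all $f_k$ are constant. For a set $A$ of positive probability contained in a cell of $\cA_0$, let $H_A(z)=\frac1m\sum_k\theta(f_k|_A,z)$. This is a predicate over $M$ that depends only on the cell. Taking $g\models p^{(n)}|_{M^\Omega}$ in \eqref{eq:fam} gives
\begin{equation}\label{eq:step}
\Big|\Eb[\one_B\,\theta]^{p^{(n+1)}}-\sum_{D\in\cA_0}\Eb[\one_DH_D]^{p^{(n)}}\Big|\leq\e.
\end{equation}

Let $\cA$ refine $\cA_0$, and choose any $c_A\in M^z$ for $A\in\cA$. Apply \eqref{eq:fam} to a map $g$ with value $c_A$ on each $A$, first on the union of the cells where $F^\theta_{\mu_A}(c_A)\geq H_A(c_A)$, and then on the union of the other cells. This gives $\sum_A\Pb(A)|F^\theta_{\mu_A}(c_A)-H_A(c_A)|\leq2\e$. Both $F^\theta_{\mu_A}$ and $H_A$ are predicates over $M$, so
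\[
\sum_{A\in\cA}\Pb(A)\,\|F^\theta_{\mu_A}-H_A\|_\infty\leq2\e.
\]
Since $\mu_A^{(n+1)}(\theta)=\mu_A^{(n)}(F^\theta_{\mu_A})$, it follows that $\sum_A\Pb(A)\mu_A^{(n+1)}(\theta)$ is within $2\e$ of
\[
\sum_{D\in\cA_0}\ \sum_{A\in\cA,\ A\seq D}\Pb(A)\,\mu_A^{(n)}(H_D).
\]
By the induction hypothesis, this converges to the sum in \eqref{eq:step} as $\cA$ is refined. So the two sides of the desired identity are eventually within $4\e$ of each other.
\end{proof}

\begin{theorem}\label{thm:rgs}
If $\mu\in\kM_x(\cU)$ has an extension in $S^R_x(\cC)$ that is generically stable over $M^\Omega$, then $\mu$ is \fim\ over $M$.
\end{theorem}
\begin{proof}
We have seen that $\mu$ is definable over $M$. Suppose it is not \fim\ over $M$. By Theorem \ref{thm:dich}, there is an almost surely ordered set. Let $\psi$ and $\gamma$ be as in Lemma \ref{lem:gap}. By Lemmas \ref{lem:gap} and \ref{lem:partition}, we have $\Eb[G^\psi_n]^{p^{(2n)}}\geq\gamma$ for all $n$. But
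\[
\Eb[G^\psi_n]^{p^{(2n)}}=\sup_g\Big(\frac1n\sum_{n\leq i<2n}\Eb[\psi(a_i,g)]-\frac1n\sum_{i<n}\Eb[\psi(a_i,g)]\Big),
\]
which tends to $0$ by Fact \ref{fact:gs}. This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}}}]
$(vi)\Rightarrow(i)$ is contained in Theorem \ref{thm:dich}. For $(i)\Rightarrow(vi)$, note that $\mu^{(2n)}(G^\psi_n)\leq2\Delta_n(\psi)\to0$ for every $\psi$, and apply Lemma \ref{lem:gap} to the trivial decomposition of $\mu$.

$(v)\Rightarrow(vi)$. If $E$ is almost surely ordered, then $\pi(O_n)\geq\pi(E^n)=\mu(E)^n$ by Lemma \ref{lem:fubini}$(b)$.

$(vi)\Rightarrow(v)$. By Theorem \ref{thm:dich}, $\mu$ is $L^1$-definable, so $\pi=\mu^{(\omega)}$ is its only Morley power. Subsequences of ordered tuples are ordered. By Lemma \ref{lem:product}, $\pi(O_n)^{1/n}$ converges, and a positive limit would give an almost surely ordered set.

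$(i)\Rightarrow(iii)$ and $(i)\Rightarrow(iv)$. These are known \cite{CGH2,CGH3}, and we recall the short argument. If $\lambda|_M=\mu^{(\omega)}|_M$, $b\in\cU^y$, and $I\seq\omega$ has size $n$, then
\[
\Big|\frac1n\sum_{i\in I}\lambda(\varphi(x_i,b))-\mu(\varphi(x,b))\Big|\leq\Delta_n(\varphi).
\]
So if $\Delta_n(\varphi)<\e$, then fewer than $2n$ of the values $\lambda(\varphi(x_i,b))$ differ from $\mu(\varphi(x,b))$ by $\e$ or more. This gives $(iii)$. Given a pattern as in $(iv)$, the same inequality with $b=b_n$ yields $s-r\leq2\Delta_n(\varphi)$ for all $n$, which is impossible.

$(iii)\Rightarrow(i)$ and $(iv)\Rightarrow(i)$ follow from Proposition \ref{prop:const} and Theorem \ref{thm:dich}.

$(i)\Rightarrow(ii)$. If $\mu$ is \fim\ over $M$, then Ben Yaacov's canonical extension $r_\mu$ \cite{BYT} is generically stable over $M^\Omega$. This is proved in \cite{CGH2} for discrete $T$ and in \cite[Corollary 3.3]{CGH3} in general. Finally, $(ii)\Rightarrow(i)$ is Theorem \ref{thm:rgs}.
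\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:decomp}}}]
Choose a countable union $Z$ of almost surely ordered sets with $\mu(Z)$ as large as possible. Every almost surely ordered set is then contained in $Z$ up to a null set. The group $\Aut(\cU/M)$ preserves $\mu$ and permutes its Morley powers, so it permutes the almost surely ordered sets. Hence $Z$ is $\Aut(\cU/M)$-invariant up to null sets.

Let $Y$ be the complement of $Z$, and suppose $\mu(Y)>0$. Then $\nu=\mu(\,\cdot\mid Y)$ is $M$-invariant. If $\nu$ is not \fim\ over $M$, then by Theorem \ref{thm:main} some set $E$ is almost surely ordered for $\nu$, and we may assume $E\seq Y$. Let $\pi$ be any Morley power of $\mu$. By Lemma \ref{lem:fubini}$(b)$, the measures $\pi_n(\,\cdot\mid Y^n)$ are compatible. By Lemma \ref{lem:fubini}$(a)$, applied to $Y^n\times Y$, they define a Morley power of $\nu$. Thus $E^n\seq_\pi O_n$ for all $n$. So $E$ is almost surely ordered for $\mu$, which contradicts the choice of $Z$.

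Now suppose $\nu'$ is \fim\ over $M$ and $t\nu'\leq\mu$, with $t>0$. By Lemma \ref{lem:definable}$(b)$, a set of positive $\nu'$-measure that is almost surely ordered for $\mu$ is also almost surely ordered for $\nu'$. By Theorem \ref{thm:main}, there is no such set. So $\nu'$ vanishes on every countable union of almost surely ordered sets, and in particular $t\nu'\leq\one_Y\mu$. This proves maximality. The same argument applies to any $Z$ as in the statement, which proves uniqueness.
\end{proof}

\section{Related properties and examples}\label{sec:more}

\subsection{Sharpness}
The rate in Theorem \ref{thm:main}$(v)$ cannot be changed in either direction.

\begin{proposition}\label{prop:sharp}$~$
\begin{enumerate}[$(a)$]
\item For every $c\in(0,1)$, the theory of dense linear orders has a definable measure $\mu$ that is not \fim\ and satisfies $\limsup_n\mu^{(n)}(O_n^{\varphi,r,s})^{1/n}\leq c$ for all $\varphi$ and $r<s$.
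\item For every sequence of positive reals $\e_n\to0$, the theory of the random graph has a \fim\ measure $\mu$ such that, for the edge relation, $\mu^{(n)}(O_n)\geq\e_n^n$ for all large $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(a)$ Let $M=(\mathbb Q,<)$, let $p$ be the global type at $+\infty$, and let $\mu=cp+(1-c)\delta_0$. The entries of an ordered tuple are distinct, so at most one of them is $0$. Hence $\mu^{(n)}(O_n)\leq c^n+nc^{n-1}$ for every formula. For the formula $x>y$, the ordered tuples are the strictly increasing ones, and $\mu^{(n)}(O_n)=c^{n-1}$. So $\mu$ is not \fim.

$(b)$ Let $w_1=1$ and $w_n=\min(1,2\sup_{k\geq n}\e_k)$ for $n\geq2$. Choose disjoint sets $B_k\seq M$ with $|B_k|=k^2$, and let $\mu$ spread mass $w_k-w_{k+1}$ uniformly over $B_k$. Since $\mu$ is carried by countably many elements of $M$, its empirical measures converge in total variation, and so it is \fim. With probability $w_n^n$, all of $n$ sample points lie in $\bigcup_{k\geq n}B_k$. Given this, they are distinct with probability at least $1-\binom n2/n^2\geq1/2$. In the random graph, every tuple of distinct vertices is ordered. Thus $\mu^{(n)}(O_n)\geq w_n^n/2\geq\e_n^n$ for large $n$.
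\end{proof}

\subsection{Shattering}
Call a tuple $a_{<n}$ \emph{shattered} by $\varphi,r,s$ if, for every $I\seq n$, some $b$ satisfies $\varphi(a_i,b)\leq r$ for $i\in I$ and $\varphi(a_i,b)\geq s$ for $i\notin I$. Define \emph{almost surely shattered} sets in the same way as almost surely ordered sets. We obtain a version of Talagrand's theorem for Morley powers.

\begin{corollary}
An $M$-invariant measure is \fim\ over $M$ if and only if its Morley powers are invariant under finite permutations of the variables and no set is almost surely shattered.
\end{corollary}
\begin{proof}
A tuple is shattered if and only if all of its permutations are ordered. So when the Morley powers are symmetric, the almost surely shattered sets are exactly the almost surely ordered sets. Measures that are \fim\ are definable and commute with themselves (see \cite{CoGaHa} and \cite[Lemma 4.7]{CGH3}), so their unique Morley power is symmetric. Now apply Theorem \ref{thm:main}.
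\end{proof}

In an NIP theory, long tuples are never shattered. In that case the corollary recovers the result of \cite{HPS} that an invariant measure with symmetric Morley powers is \fim.

\end{document}
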